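# Cyclotomic Brauer algebras and the $p$-canonical basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decomposition numbers of the admissible cyclotomic Brauer (Nazarov–Wenzl) algebras with integral parameters over a field of odd characteristic $p$, in every level and degree. They are values of antispherical $p$-Kazhdan–Lusztig polynomials of an affine Weyl group. To prove this, we identify the algebras with endomorphism algebras in a quotient of the category of singular Soergel bimodules. We obtain the same results for cyclotomic Birman–Murakami–Wenzl algebras in characteristic $p$.

## 1. Introduction

### 1.1. Motivation

Ariki's theorem [Ar] computes the decomposition numbers of cyclotomic Hecke algebras over $\mathbb C$ by means of canonical bases. In characteristic $p$ one needs the $p$-canonical basis of affine type A instead. This was shown by Riche–Williamson [RW1], Elias–Losev [EL] and Bowman–Cox–Hazi [BCH], through comparisons with Soergel bimodules.

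The orthogonal and symplectic counterparts of these algebras are the cyclotomic Brauer algebras of Ariki–Mathas–Rui [AMR] and their $q$-analogues, the cyclotomic BMW algebras. In level one, Donkin–Tange [DT] identified the decomposition numbers of Brauer algebras with tilting multiplicities for symplectic groups, which are given by $p$-Kazhdan–Lusztig polynomials [RW2]. In higher level, the results of [ES, RS1, GR, RS2] use parabolic category $\mathcal O$ and are confined to characteristic zero. Recently, cyclotomic Brauer categories were identified in [GRS3, GRSW, BSW] with cyclotomic quotients of the 2-categories of [BWW], which gives gradings. As far as we know, no formula for the decomposition numbers in characteristic $p$ has been available beyond level one.

Our approach comes from the categorification of quantum symmetric pairs by Bao–Shan–Wang–Webster [BSWW]. They let a diagrammatic category act on singular Soergel bimodules of type B/C through Frobenius forms. They control its Grothendieck group by a width filtration whose graded pieces are of type A, and then transport the basis of indecomposable objects. We carry out this plan for the affine Brauer category and an affine Weyl group in characteristic $p$. A related action in rank one and finite type D appears in [BBE].

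### 1.2. Main results

Let $\Bbbk$ be an algebraically closed field of characteristic $p>2$. Let $\mathsf{Br}_r$ be the admissible cyclotomic Brauer algebra with parameters $u_1,\dots,u_\ell\in\mathbb F_p$. Its cell modules $C^\lambda(r)$ are indexed by the $\ell$-multipartitions of $r,r-2,\dots$.

In Section 6 we attach to these data an affine Weyl group $W$ of type $\widetilde B_N$, a finite parabolic subgroup $W_J$, and explicit points $\nu(\lambda)\in\mathbb Z^N$. Let $w_\lambda$ be the longest element of $W$ carrying the closed fundamental alcove to one containing $\nu(\lambda)$. Write ${}^pn_{w,w'}$ for the antispherical $p$-Kazhdan–Lusztig polynomials of $(W,W_J)$.

**Theorem A** (Theorem 6.3). *The simple $\mathsf{Br}_r$-modules $D^\mu$ can be labelled by multipartitions so that*
$$[C^\lambda(r):D^\mu]=\begin{cases}{}^pn_{w_\lambda,w_\mu}(1)&\text{if }\nu(\lambda)\in W\nu(\mu),\\0&\text{otherwise.}\end{cases}$$
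*The same polynomials determine the set of labels and the dimensions of the $D^\mu$.*

There is no restriction on $p$ relative to $\ell$ or $r$. The formula comes from an isomorphism of algebras. Let $\mathcal N$ be the antispherical quotient of the category of singular Soergel bimodules for $W$.

**Theorem B** (Theorems 5.1 and 6.3). *The affine Brauer category acts on $\mathcal N$, with its generating object acting by a translation functor $\Theta$. For a certain indecomposable object $V$, this action gives $\mathsf{Br}_r\cong\operatorname{End}_{\mathcal N}(\Theta^rV)$.*

The comparison in [BSWW] rests on fullness. Here we prove faithfulness and count dimensions. The following result reduces faithfulness to a calculation in the Grothendieck group.

**Theorem C** (Theorem 3.5). *Every nonzero right tensor ideal of the cyclotomic Brauer category contains a nonzero idempotent.*

Theorem 7.1 extends all three statements to cyclotomic BMW algebras over $\Bbbk$ at a root of unity.

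### 1.3. Structure of the paper

Section 2 recalls the algebras. Section 3 studies the width filtration and proves Theorem C. We construct $\mathcal N$ in Section 4 and the action in Section 5, and prove Theorems A and B in Section 6. Section 7 treats BMW algebras, with the computations deferred to Appendix A.

### 1.4. Future developments

Two cases are not treated: characteristic $2$, and non-integral parameters. For the latter, our construction produces parameters in pairs whose sum is integral, so a further idea is needed in general.

## 2. Preliminaries on cyclotomic Brauer categories

### 2.1. Notations and conventions

Until Section 7 we put $e=p$ and $\mathbf I=\mathbb F_p$, and fix $u_1,\dots,u_\ell\in\mathbf I$ with $\ell\ge1$. The box in row $k$ and column $k'$ of the $j$th component of a multipartition has *residue* $u_j+k'-k$.

Let $\mathcal F$ be the $\mathbb Q$-vector space with the $\ell$-multipartitions as an orthonormal basis. The operators $\mathsf f_i$ and $\mathsf e_i$ add and remove a box of residue $i$ in all possible ways. They make $\mathcal F$ an integrable $\widehat{\mathfrak{sl}}_e$-module, whose weight spaces are indexed by multisets of residues. Let $\Lambda$ be the weight of $\varnothing$, and set
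$$\theta_i=\mathsf f_i+\mathsf e_{-i},\qquad \theta=\textstyle\sum_i\theta_i .$$

### 2.2. Reminders on Hecke algebras

Let $H_d$ be the degenerate cyclotomic Hecke algebra with parameters $u_1,\dots,u_\ell$ and generators $s_1,\dots,s_{d-1},x_1,\dots,x_d$. We use the following facts from [Kl, Chapters 7–9] and [AMR, §6].

* **(H1)** $H_{d+1}$ is free of rank $\ell(d+1)$ over $H_d$ on either side. If $\{h_j\}$ is a basis of $H_d$ as a left $H_{d-1}$-module, then $\{s_dh_j\}$ is part of a basis of $H_{d+1}$ as a left $H_d$-module.
* **(H2)** $H_d$ is cellular, with Specht modules $S^\lambda$ for $|\lambda|=d$. On their classes, $i$-induction and $i$-restriction act by the rules for $\mathsf f_i$ and $\mathsf e_i$.
* **(H3)** These functors make $\bigoplus_d\mathbb Q\otimes K_0(H_d\text{-proj})$ the irreducible module $L(\Lambda)$ of highest weight $\Lambda$.

### 2.3. The cyclotomic Brauer category

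The *affine Brauer category* is the strict $\Bbbk$-linear monoidal category with objects $n\in\mathbb N$, generated by $x:1\to1$, $s:2\to2$, $\cup:0\to2$ and $\cap:2\to0$. A subscript records the leftmost strand on which a generator acts. Put $E=\cup\cap$. The relations are
$$\cap_1\cup_2=1=\cap_2\cup_1,\qquad \cap(x_1+x_2)=0,\qquad(x_1+x_2)\cup=0,\tag{2.1}$$
$$x_2s-sx_1=1-E,\qquad s\cup=-\cup,\qquad\cap s=-\cap,\tag{2.2}$$
$$\cap_1s_2=\cap_2s_1,\qquad s_2\cup_1=s_1\cup_2,\tag{2.3}$$
$$s^2=1,\qquad s_1s_2s_1=s_2s_1s_2.\tag{2.4}$$
The substitution $(s,x)\mapsto(-s,-x)$ gives the conventions of [AMR, RS1]. It negates the parameters and transposes each component of a multipartition.

A *right tensor ideal* is an ideal of morphisms stable under $f\mapsto f\otimes1$. Define scalars $\omega_k$ by the admissibility condition
$$\sum_{k\ge0}\omega_ky^{-k}=y+\tfrac12-\Big(y+\tfrac{(-1)^\ell}2\Big)\prod_{j=1}^\ell\frac{y+u_j}{y-u_j}.\tag{2.5}$$
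The *cyclotomic Brauer category* $\mathcal C$ is the quotient by the right tensor ideal generated by $\prod_j(x-u_j)$ and all $\cap x_1^k\cup-\omega_k$.

**Theorem 2.1** ([AMR, RS1]). *The space $\mathcal C(m,m')$ has dimension $\ell^n(2n-1)!!$ if $m+m'=2n$, and is zero if $m+m'$ is odd. The algebra $\mathsf{Br}_r=\mathcal C(r,r)$ is the cyclotomic Nazarov–Wenzl algebra. Its quotient by the ideal generated by the $E_j$ is $H_r$.*

Let $\dot{\mathcal C}$ be the additive idempotent completion of $\mathcal C$, and write $\mathbb 1$ for the object $0$. The functor $\Theta=-\otimes1$ splits as $\bigoplus_i\Theta_i$ according to the generalized eigenvalues of $x$ on the last strand. For a sequence $\mathbf i=(i_1,\dots,i_d)$, put $\Theta_{\mathbf i}=\Theta_{i_d}\cdots\Theta_{i_1}$.

## 3. The Grothendieck group of $\dot{\mathcal C}$

In this section we adapt the width filtration of [BSWW, §4] and use it to detect right tensor ideals. The exact sequence below also appears in the theory of weakly triangular categories [GRS2].

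### 3.1. The width filtration

Let $\Delta_d(m)$ be the quotient of $\mathcal C(d,m)$ by the span of the morphisms that factor through objects smaller than $d$. It is a right $H_d$-module. We set $\Delta_{-1}=0$. By (2.1), for $m\ge1$ there is a bijection
$$\pi:\mathcal C(d,m)\to\mathcal C(d+1,m-1),\qquad f\mapsto\cap_m(f\otimes1).$$

**Lemma 3.1.** *Put $\iota(g\otimes h)=(g\otimes1)h$. The sequence of right $H_d$-modules*
$$0\to\Delta_{d-1}(m-1)\otimes_{H_{d-1}}H_d\xrightarrow{\ \iota\ }\Delta_d(m)\xrightarrow{\ \pi\ }\Delta_{d+1}(m-1)\to0$$
*is exact. Moreover, $\Delta_d(d)=H_d$, and each $\Delta_d(m)$ is projective over $H_d$.*

*Proof.* Both maps are well defined and $\pi$ is onto. The morphism $\pi((g\otimes1)h)$ factors through $d-1$, so $\pi\iota=0$.

The kernel of $\pi$ is spanned by morphisms $f$ with $\pi(f)=gh$, where $h:d+1\to d'$ and $d'\le d-1$. For such $f$ we have $f=(g\otimes1)\pi^{-1}(h)$. This is zero in $\Delta_d(m)$ if $d'<d-1$, and lies in the image of $\iota$ if $d'=d-1$. So the sequence is right exact, and
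$$\dim\Delta_d(m)\le\ell d\,\dim\Delta_{d-1}(m-1)+\dim\Delta_{d+1}(m-1).$$

Iterating bounds $\dim\Delta_0(2n)$ by a sum over Dyck paths of length $2n$, in which a step rising to height $d$ has weight $\ell d$. This sum is $\ell^n(2n-1)!!$. Since $\Delta_0(2n)=\mathcal C(0,2n)$, Theorem 2.1 forces equality at every step. Each pair $(d,m)$ with $d+m$ even occurs for large $n$, so $\iota$ is injective. The remaining claims follow by induction on $m$ and (H1). $\square$

### 3.2. The Grothendieck group

The functors $\Delta_d$ extend to $\dot{\mathcal C}$. For $|\lambda|=d$ and $Y\in\dot{\mathcal C}$, put
$$C^\lambda(Y)=\Delta_d(Y)\otimes_{H_d}S^\lambda,\qquad\operatorname{ch}Y=\sum_\lambda\dim C^\lambda(Y)\,\lambda\in\mathcal F.$$
The $C^\lambda(r)$ are the cell modules of $\mathsf{Br}_r$.

**Lemma 3.2.**

(a) *We have $\operatorname{ch}\mathbb 1=\varnothing$ and $\operatorname{ch}\Theta_iY=\theta_i\operatorname{ch}Y$.*

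(b) *The class of a summand of the object $d$ is a rational combination of classes $[\Theta_{\mathbf i}\mathbb 1]$ with $\mathbf i$ of length at most $d$.*

*Proof.* The sequence in Lemma 3.1 is natural in the object $m-1$ and splits over $H_d$. Thus $C^\lambda(\Theta Y)$ has a filtration with factors
$$\Delta_{d-1}(Y)\otimes_{H_{d-1}}\operatorname{Res}S^\lambda\quad\text{and}\quad\Delta_{d+1}(Y)\otimes_{H_{d+1}}\operatorname{Ind}S^\lambda.$$
The last dot acts on the first through $x_d$. It acts on the second through right multiplication by $-x_{d+1}$ on $H_{d+1}$. Now (a) follows from (H2) and projectivity.

Modulo morphisms that factor through smaller objects, the object $d$ has endomorphism algebra $H_d$. So a summand of $d$ is determined, up to summands of smaller objects, by a projective $H_d$-module. For $\Theta_{\mathbf i}\mathbb 1$ this module is obtained by iterated $i$-induction. Such modules span by (H3), and (b) follows by induction on $d$. $\square$

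### 3.3. Control from the Grothendieck group

**Lemma 3.3.** *If $m>d$ and $0\ne f\in\Delta_d(m)$, then $\pi(\sigma f)\ne0$ for some permutation $\sigma\in\mathfrak S_m$.*

*Proof.* We use induction on $d$. For $d=0$ the map $\pi$ is injective.

Let $d>0$, and suppose that $\pi(\sigma f)=0$ for all $\sigma$. By Lemma 3.1, $f=\sum_j(g_j\otimes1)h_j$, with $g_j\in\Delta_{d-1}(m-1)$ and $h_j$ as in (H1). For $\sigma\in\mathfrak S_{m-1}$, relation (2.3) gives
$$0=\pi(s_{m-1}\sigma f)=\sum_j\big(\pi(\sigma g_j)\otimes1\big)s_dh_j=\iota\Big(\sum_j\pi(\sigma g_j)\otimes s_dh_j\Big).$$
Injectivity of $\iota$ and (H1) show that $\pi(\sigma g_j)=0$ for all $j$ and $\sigma$. By induction every $g_j$ vanishes, a contradiction. $\square$

**Lemma 3.4.** *For each $n$ there is an integer $m(n)\ge n$ with the following property. Every nonzero $h\in H_n$ acts nontrivially on a simple $H_m$-module for some $n\le m\le m(n)$.*

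*Proof.* Each weight in the Weyl group orbit of $\Lambda$ has multiplicity one in $\mathcal F$. The corresponding summand of the Hecke algebra therefore has a single cell module, which by cellularity is simple and projective. The classes of these modules are the extremal weight vectors of $L(\Lambda)$.

The module $L(\Lambda)$ is the union of its Demazure submodules [Ku, Chapter VIII]. So it is spanned by the classes of iterated $i$-restrictions of these simple projective modules. All such restrictions are projective. Hence each indecomposable projective $H_n$-module is a summand of one of them. There are finitely many indecomposable projectives, and $h$ acts nontrivially on at least one. $\square$

**Theorem 3.5.** *Let $\mathcal I$ be a right tensor ideal of $\mathcal C$ containing a nonzero morphism with $2n$ endpoints. Then $\mathcal I$ contains an idempotent of $\mathsf{Br}_m$, for some $m\le m(n)$, whose image $Y\in\dot{\mathcal C}$ has $\operatorname{ch}Y\neq0$.*

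*Proof.* The ideal is stable under $\pi^{\pm1}$, so it contains a nonzero element of $\mathcal C(0,2n)=\Delta_0(2n)$. Applying Lemma 3.3 $n$ times gives an element of $\mathcal I(n,n)$ with nonzero image in $\Delta_n(n)=H_n$.

By Lemma 3.4, the image of $\mathcal I(m,m)$ in $H_m$ is not nilpotent for some $m\le m(n)$. It therefore contains a nonzero idempotent, which lifts to an idempotent in $\mathcal I(m,m)$. A nonzero idempotent of $H_m$ acts nontrivially on some $S^\lambda=C^\lambda(m)$. $\square$

## 4. The singular antispherical category

In this section $e\ge2$ and $N\ge4$ are arbitrary. We work with Abe's bimodules, which allow the Weyl group to act unfaithfully.

### 4.1. Alcove geometry

Put $P=\mathbb Z^N$ and $\Omega=\{\pm\varepsilon_1,\dots,\pm\varepsilon_N\}$. Let $W$ be generated by the reflections of $\mathbb R^N$ in the walls
$$\xi_j\pm\xi_k\in e\mathbb Z\quad(j\ne k),\qquad\qquad\xi_j\in\mathbb Z\cap\tfrac e2\mathbb Z.\tag{4.1}$$
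It has type $\widetilde B_N$ for odd $e$ and $\widetilde C_N$ for even $e$. Let $\mathcal A$ be the closed alcove containing the region $e/2\ge\xi_1\ge\dots\ge\xi_N\ge0$.

For $o\in\mathcal A$, the stabilizer $W_o$ is a standard parabolic subgroup. At the points we use, it is a product of symmetric and hyperoctahedral groups acting by signed permutations. For $\nu\in Wo$, let $w_\nu$ be the longest element with $w_\nu o=\nu$.

A *move* is a pair $(\nu,\alpha)\in P\times\Omega$, leading from $\nu$ to $\nu+\alpha$. The class of $\langle\nu,\alpha\rangle$ modulo $e$ is $W$-invariant. We need two consequences of (4.1).

* Two moves at $o$ have the same class exactly when they are conjugate under $W_o$.
* No wall strictly separates $o$ from $o+\alpha$, so the two points lie in a common closed alcove. Hence, for $o\in\mathcal A\cap P$, each class of moves at $o$ contains a unique $\alpha$ with $o+\alpha\in\mathcal A$.

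### 4.2. Soergel bimodules

Let $R=\Bbbk[t_1,\dots,t_N]$ with $\deg t_j=2$, and put $t_{\pm\varepsilon_j}=\pm t_j$. Let $\mathfrak m=(t_1,\dots,t_N)$, and let $Q$ be the fraction field. The group $W$ acts on $R$ through its linear part. Since $p\ne2$, each finite parabolic subgroup of rank two acts reflection faithfully, which is the hypothesis of [Abe].

Let $\mathcal S$ be Abe's category. Its objects are summands of sums of Bott–Samelson bimodules. Each object $B$ carries a decomposition $Q\otimes_RB=\bigoplus_{w\in W}B^w$, where $f\in R$ acts on $B^w$ from the right by $w(f)$. Morphisms are bimodule maps preserving these decompositions. We allow morphisms of all degrees and ignore grading shifts.

By [Abe], $\mathcal S$ is equivalent to the Hecke category of [EW]. Its indecomposable objects $B_w$ satisfy $\dim B_w^{w'}={}^ph_{w',w}(1)$, where ${}^ph$ denotes the $p$-Kazhdan–Lusztig polynomials. This number is $1$ for $w'=w$, and $0$ unless $w'\le w$.

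Write $R^o=R^{W_o}$. If $K\subset W_o$ is the stabilizer of $\alpha\in\Omega$, then
$$R^K\cong R^o[t]\Big/\prod_{\beta\in W_o\alpha}(t-t_\beta),\qquad t_\alpha\leftrightarrow t.\tag{4.2}$$
Iterating shows that $R$ is free over $R^o$, and that the Demazure operator of the longest element of $W_o$ is a Frobenius form; compare [BSWW, §5.3].

It follows that $R\otimes_{R^o}R\in\mathcal S$. Indeed, this ring maps to the Bott–Samelson ring of a reduced word for the longest element. The iterated Demazure trace restricts to a perfect form on it, and the orthogonal complement splits the map.

Consider graded $(R,R^o)$-bimodules $M$ with a decomposition $Q\otimes_RM=\bigoplus_{\nu\in Wo}M^\nu$, where $f\in R^o$ acts on $M^{wo}$ by $w(f)$. Restriction $\operatorname{res}_o$ of the right action has the left adjoint $\operatorname{ind}=-\otimes_{R^o}R$, and
$$(\operatorname{res}_oB)^\nu=\bigoplus_{wo=\nu}B^w,\qquad(\operatorname{ind}M)^w\cong M^{wo},\qquad\operatorname{res}_o\operatorname{ind}M\cong M^{\oplus|W_o|}.\tag{4.3}$$
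Let $\mathcal S_o$ consist of the summands of objects $\operatorname{res}_oB$ with $B\in\mathcal S$. Since $\operatorname{ind}\operatorname{res}_oB=B\otimes_R(R\otimes_{R^o}R)$, the functor $\operatorname{ind}$ maps $\mathcal S_o$ to $\mathcal S$.

**Lemma 4.1.** *The indecomposable objects $B_\nu$ of $\mathcal S_o$ are indexed by $\nu\in Wo$, in such a way that $\operatorname{ind}B_\nu\cong B_{w_\nu}$.*

*Proof.* Let $M$ be indecomposable. By adjunction, $\operatorname{End}(\operatorname{ind}M)=\operatorname{End}(M)\otimes_{R^o}R$. This algebra is finite over the central subring $R$, and modulo $\mathfrak m$ it is a quotient of $\operatorname{End}(M)$. So it is graded local, and $\operatorname{ind}M\cong B_w$ for some $w$. The support of $\operatorname{ind}M$ is a union of $W_o$-cosets, so $w=w_{wo}$. By (4.3), $w$ determines $M$.

Conversely, $w_\nu$ is the largest element in the support of $\operatorname{ind}\operatorname{res}_oB_{w_\nu}$. So $B_{w_\nu}$ is a summand of this object, and is therefore induced. $\square$

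### 4.3. Translation functors

Now take $e=p$, and put
$$c_\alpha(\nu)=\langle\nu,\alpha\rangle+\tfrac12+t_\alpha\in R,\qquad\chi_\nu(y)=\prod_{\alpha\in\Omega}(y-c_\alpha(\nu)).$$
The constant term of $c_\alpha(\nu)$ is the *residue* of the move. The elements $c_\alpha(\nu)$ are $W$-equivariant. Hence multiplying each $M^\nu$ by a fixed symmetric polynomial in the $c_\alpha(\nu)$ is the right action of an element of $R^o$.

Let $o\in\mathcal A\cap P$ and $M\in\mathcal S_o$. If no move at $o$ has residue $i$, put $\Theta_iM=0$. Otherwise take the move $\alpha$ of residue $i$ with $o+\alpha\in\mathcal A$, and put
$$\Theta_iM=M\otimes_{R^o}R^K,\qquad K=W_o\cap W_{o+\alpha}.$$
This is a summand of $\operatorname{res}_{o+\alpha}\operatorname{ind}M$, so it lies in $\mathcal S_{o+\alpha}$. Let $x$ act on it by $c_\alpha(o)\in R^K$, and set $\Theta=\bigoplus_i\Theta_i$.

By (4.3), $Q\otimes\Theta M$ has one copy of $M^\nu$ for each move $(\nu,\alpha)$. This copy lies in the component $\nu+\alpha$, and $x$ acts on it by $c_\alpha(\nu)$. Thus an element of $Q\otimes\Theta^nM$ is a function on paths $(\nu;\alpha_1,\dots,\alpha_n)$ with values in $M^\nu$. For $m\in M_{\mathfrak m}=R_{\mathfrak m}\otimes_RM$, the element $\underline m=m\otimes1\otimes\dots\otimes1$ is a function independent of the $\alpha_j$. We call such elements *constants*.

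**Lemma 4.2.** *The lattice $(\Theta^nM)_{\mathfrak m}$ is spanned by the elements $x_1^{k_1}\cdots x_n^{k_n}\underline m$.*

*Proof.* Factor $\chi_o$ according to the residues of its roots. The factors are comaximal over the localization $R^o_{\mathfrak m}$ at the origin. By (4.2), the direct sum of the rings $R^K$ localizes to $R^o_{\mathfrak m}[x]/(\chi_o)$. The ring $R^o_{\mathfrak m}$ acts on $M_{\mathfrak m}$, because elements of positive degree act nilpotently on $M/\mathfrak mM$. This proves the case $n=1$, and the rest follows by induction. $\square$

### 4.4. The antispherical quotient

Let $J$ be a set of simple reflections fixing the origin, and let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$. Let $\mathcal S'\subset\mathcal S$ consist of the sums of objects $B_w$ with $w\notin{}^JW$. Let $\mathcal N_{\rm reg}$ be the quotient of $\mathcal S$ by $\mathfrak m\operatorname{Hom}$ and by the morphisms factoring through $\mathcal S'$. Put
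$$(B:w)=\sum_{\sigma\in W_J}\operatorname{sgn}(\sigma)\dim B^{\sigma w}.$$
For $w,w'\in{}^JW$ we have $(B_{w'}:w)={}^pn_{w,w'}(1)$.

**Theorem 4.3** ([RW1, §11]; see [LW] for characteristic zero). *The subcategory $\mathcal S'$ is stable under tensoring on the right with objects of $\mathcal S$, and*
$$\dim\mathcal N_{\rm reg}(B,B')=\sum_{w\in{}^JW}(B:w)(B':w).$$

In [RW1] this comes from an equivalence with Whittaker parity complexes, for a realization attached to a Kac–Moody root datum. It applies here because, by the double leaves basis of [EW], the Hecke category modulo $\mathfrak m$ depends only on the Cartan matrix.

Let $P^+\subset P$ be the set of points strictly on the same side as $\mathcal A$ of each wall of $W_J$. Every wall through $\nu$ separates $w_\nu\mathcal A$ from $\mathcal A$. Hence $w_\nu\in{}^JW$ if and only if $\nu\in P^+$.

Let $\mathcal N$ be the quotient of $\bigoplus_{o\in\mathcal A\cap P}\mathcal S_o$ by $\mathfrak m\operatorname{Hom}$ and by the objects $B_\nu$ with $\nu\notin P^+$. It is a Krull–Schmidt category whose indecomposable objects are the $B_\nu$ with $\nu\in P^+$. Define
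$$(M:\nu)=\sum_{\sigma\in W_J}\operatorname{sgn}(\sigma)\dim M^{\sigma\nu},\qquad\operatorname{ch}M=\sum_{\nu\in P^+}(M:\nu)[\nu].$$
For $\nu,\nu'\in P^+$ in the same orbit, Lemma 4.1 gives $(B_{\nu'}:\nu)={}^pn_{w_\nu,w_{\nu'}}(1)$.

**Proposition 4.4.** *The functors $\Theta_i$ and the map $\operatorname{ch}$ descend to $\mathcal N$, where $x-i$ is nilpotent on each $\Theta_iM$. Moreover:*

(a) $\dim\mathcal N(M,M')=\sum_{\nu\in P^+}(M:\nu)(M':\nu)$;

(b) *$\operatorname{ch}\Theta_iM$ is obtained from $\operatorname{ch}M$ by replacing each $[\nu]$ with $\sum[\nu+\alpha]$, summed over the moves of residue $i$ with $\nu+\alpha\in P^+$.*

*Proof.* An object $M$ vanishes in $\mathcal N$ exactly when $\operatorname{ind}M\in\mathcal S'$. By Theorem 4.3, the functors $\operatorname{ind}$ and $\operatorname{res}_o$ descend, together with their adjunction. So does $\Theta_i$. The endomorphism $x-i$ has positive degree, so it is nilpotent in a finite-dimensional graded algebra.

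By (4.3) and Theorem 4.3,
$$|W_o|\dim\mathcal N(M,M')=\sum_{w\in{}^JW}(M:wo)(M':wo).$$
The number $(M:\nu)$ vanishes on the walls of $W_J$. Each $\nu\in P^+\cap Wo$ occurs $|W_o|$ times in the sum. This proves (a), and shows that $\operatorname{ch}$ descends.

Finally, $(\Theta_iM:\nu')=\sum(M:\nu'-\alpha)$, summed over the moves of residue $i$ ending at $\nu'$. If $\nu'\in P^+$, then $\nu'-\alpha$ lies in $P^+$ or on a wall of $W_J$. This proves (b). $\square$

## 5. Action of the affine Brauer category

The formulas below are a renormalization of Nazarov's seminormal form [Na, AMR], chosen so that they preserve the lattices of Lemma 4.2. As in [BSWW, §5.4], we check relations by commuting them with the dots and evaluating on constants.

### 5.1. Frobenius forms and the crossing

Our operators preserve the starting point $\nu$ of a path, which we often omit. Put
$$b_\alpha(\nu)=\frac1{\chi_\nu'(c_\alpha(\nu))},\qquad b^*_\alpha(\nu)=\frac1{b_{-\alpha}(\nu+\alpha)},\qquad\psi(y,y')=\frac{y'-y-1}{y'-y}.$$
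Define
$$\cap f=\sum_\gamma b_\gamma f(\gamma,-\gamma),\qquad(\cup m)(\alpha,\beta)=\delta_{\alpha+\beta,0}\,b_\alpha^*\,m,\tag{5.1}$$
$$(sf)(\alpha,\beta)=\psi f(\beta,\alpha)+(1-\psi)f(\alpha,\beta)\qquad(\alpha+\beta\ne0),$$
$$(sf)(\alpha,-\alpha)=\sum_\gamma\frac{b_\alpha^*b_\gamma-\delta_{\alpha\gamma}}{c_\alpha+c_\gamma}f(\gamma,-\gamma).$$
Here $\psi$ is evaluated at the eigenvalues of $(x_1,x_2)$ on the path $(\alpha,\beta)$. We have
$$c_\alpha+c_{-\alpha}=1,\qquad c_\alpha(\nu+\alpha)=c_\alpha(\nu)+1,\qquad c_{-\alpha}(\nu+\alpha)=-c_\alpha(\nu),$$
and $c_\beta(\nu+\alpha)=c_\beta(\nu)$ for $\beta\perp\alpha$. In particular, no denominator vanishes, and $\psi=0$ on the path $(\alpha,\alpha)$.

### 5.2. The action

**Theorem 5.1.** *These formulas define an action of the affine Brauer category on $\mathcal N$. On $M^\nu$, the bubbles act by*
$$\sum_{k\ge0}(\cap x_1^k\cup)\,y^{-k}=\big(y+\tfrac12\big)\Big(1-\prod_{\alpha\in\Omega}\frac{y+c_\alpha(\nu)}{y-c_\alpha(\nu)}\Big).\tag{5.2}$$

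*Proof.* Relations (2.1) and the first relation in (2.2) are immediate. Also, $s$ commutes with $x_1+x_2$, so $sx_2-x_1s=1-E$.

*Step 1. Two partial fraction identities.* Writing $c=c_\alpha(\nu)$, we have
$$\frac{\chi_{\nu+\alpha}(y)}{\chi_\nu(y)}=\frac{(y-c-1)(y+c)}{(y-c)(y+c-1)}=\frac{\psi(c,y)}{\psi(-y,c)}.\tag{5.3}$$
Therefore $b_\alpha^*=-(2c+1)\chi_\nu(-c)/2c$. The identity $\sum_\gamma b_\gamma/(y-c_\gamma)=1/\chi_\nu(y)$ at $y=-c$ gives
$$\sum_\gamma\frac{b_\alpha^*b_\gamma}{c+c_\gamma}=1+\frac1{2c}.$$
Thus $s$ fixes constants. Comparing residues and values at infinity, we also get
$$\sum_\gamma\frac{b_\gamma^*b_\gamma}{y-c_\gamma}=\Big(1+\frac1{2y}\Big)\Big(1-\frac{\chi_\nu(-y)}{\chi_\nu(y)}\Big).$$
This proves (5.2). At $y=-c$ it gives $\sum_\gamma b_\gamma^*b_\gamma/(c+c_\gamma)=1/(2c)-1$, which says that $s\cup=-\cup$ and $\cap s=-\cap$.

*Step 2. The relations (2.3).* Let $F=\cap_1s_2-\cap_2s_1$. The relations already proved give $Fx_2=xF$. So the entry of $F$ from $(\alpha,\beta,\gamma)$ to $\eta=\alpha+\beta+\gamma$ vanishes unless $c_\beta(\nu+\alpha)=c_\eta(\nu)$. This forces $\beta=\eta\perp\alpha$ and $\gamma=-\alpha$. The entry is then
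$$b_\alpha(\nu)\,\psi(-c_\alpha,c_\eta)-b_\alpha(\nu+\eta)\,\psi(c_\eta,c_\alpha),$$
which is zero by (5.3) for the move $\eta$. The relation for cups follows from the one for caps by (2.1).

*Step 3. The relations (2.4).* Since $sE=Es$, the operator $s^2$ commutes with $x_1$ and $x_2$. It fixes constants, so $s^2=1$ by Lemma 4.2.

Now put $Z_j=1-E_j$. From (2.3) and $s^2=1$ we obtain
$$s_1Z_2s_1=s_2Z_1s_2,\qquad s_1s_2Z_1=Z_2s_1s_2,\qquad Z_1s_2s_1=s_2s_1Z_2.$$
For $D=s_1s_2s_1-s_2s_1s_2$, it follows that
$$Dx_1-x_3D=s_2Z_1s_2-s_1Z_2s_1+Z_2s_1s_2-s_1s_2Z_1=0,$$
$$Dx_3-x_1D=s_1Z_2s_1-s_2Z_1s_2+Z_1s_2s_1-s_2s_1Z_2=0.$$
The operator $D$ commutes with $x_1+x_2+x_3$, hence with $x_2$. It kills constants, so $D=0$.

*Step 4. The operators preserve the lattices.* We use Lemma 4.2. On $x_1^jx_2^k\underline m$, the cap multiplies $m$ by $\pm\sum_\gamma c_\gamma^{j+k}/\chi_\nu'(c_\gamma)$. This is a symmetric polynomial in the $c_\gamma$, so it preserves $M_{\mathfrak m}$.

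For the cup, let $\chi$ be the polynomial that equals $\chi_{\nu+\alpha}$ on paths beginning with $\alpha$. Its coefficients come from the right action on $\Theta M$. Both $x_2$ and $-x_1$ are roots of $\chi$, and they agree exactly on the paths $(\alpha,-\alpha)$. So
$$\cup m=\frac{\chi(x_2)-\chi(-x_1)}{x_2+x_1}\,\underline m,$$
where the divided difference is a polynomial. Hence $\cup$ and $E$ preserve the lattices. So does $s$, by induction on degree, since it fixes constants and commutes past each dot up to $1-E$.

The operators also preserve the endpoints of paths. They therefore lie in $R_{\mathfrak m}\otimes_R\operatorname{Hom}$, and they are natural in $M$. So they descend to $\mathcal N$. $\square$

## 6. Decomposition numbers and the $p$-canonical basis

In this section we find an object of $\mathcal N$ that satisfies the cyclotomic relations, and deduce the main theorem.

### 6.1. The cyclotomic object

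Fix $r$ and an integer $L\ge\max(m(r),4)$. Choose integers $a_j\in[L,L+e)$ with $u_j=a_j+\frac12$ in $\Bbbk$. Number the parameters so that the differences $a_{2j-1}-a_{2j}$ are nonnegative and weakly decreasing.

Let $\nu(\varnothing)\in\mathbb Z^N$ be the concatenation of the blocks
$$(a_{2j-1},\ a_{2j-1}-1,\ \dots,\ -a_{2j}),\qquad1\le j\le\ell/2,$$
followed by the block $(a_\ell,a_\ell-1,\dots,1)$ if $\ell$ is odd. This defines $N$. Let $W_J$ permute the coordinates within each block, and also change signs in the last block if $\ell$ is odd. Then $P^+$ consists of the points that decrease strictly within each block, with positive last coordinate if $\ell$ is odd.

For $|\lambda|\le L$, define $\nu(\lambda)\in P^+$ as follows. In the $j$th block, add $\lambda^{(2j-1)}_k$ to the $k$th entry. If $2j\le\ell$, also subtract $\lambda_k^{(2j)}$ from the $k$th entry counted from the end. We identify $\lambda$ with $[\nu(\lambda)]$.

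For $|\lambda|<L$, the moves from $\nu(\lambda)$ that stay in $P^+$ add or remove one box. Adding a box of residue $i$ is a move of residue $i$, and removing it is a move of residue $-i$. By Proposition 4.4(b),
$$\operatorname{ch}\Theta_iM=\theta_i\operatorname{ch}M\quad\text{if $\operatorname{ch}M$ involves only multipartitions of size less than }L.\tag{6.1}$$

**Lemma 6.1.** *The object $V=B_{\nu(\varnothing)}$ has $\operatorname{ch}V=\varnothing$.*

*Proof.* Let $\zeta\in\mathbb R^N$ be equal to $(a_{2j-1}-a_{2j})/2$ on the $j$th block, and to $0$ on the last block if $\ell$ is odd. Our choices ensure that $\zeta$ lies in $\mathcal A$ and is fixed by $W_J$. Among the points of $P^+$, the unique one closest to $\zeta$ is $\nu(\varnothing)$.

Let $o\in\mathcal A$. If $\tau$ is a reflection and $\tau w<w$, its wall separates $\mathcal A$ from $w\mathcal A$. So $|\tau wo-\zeta|\le|wo-\zeta|$. Consequently every point in the support of $V$ is at least as close to $\zeta$ as $\nu(\varnothing)$ is. The same holds for every $\nu\in P^+$ with $(V:\nu)\ne0$, so $\nu=\nu(\varnothing)$. Its coefficient is ${}^pn_{w_\nu,w_\nu}(1)=1$. $\square$

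**Lemma 6.2.** *Acting on $V$ defines a functor $\Phi:\dot{\mathcal C}\to\mathcal N$ that commutes with each $\Theta_i$. If $Y$ is a summand of an object $d\le L$, then $\operatorname{ch}\Phi Y=\operatorname{ch}Y$.*

*Proof.* Let $\ell_i$ be the number of $j$ with $u_j=i$. By (6.1) and Proposition 4.4(a), $\operatorname{End}(\Theta_iV)$ has dimension $\ell_i$. The nilpotent element $x-i$ of this algebra therefore satisfies $(x-i)^{\ell_i}=0$. So $\prod_j(x-u_j)$ vanishes on $\Theta V$.

Likewise $\operatorname{End}(V)=\Bbbk$. Hence the bubbles act on $V$ by (5.2), with the $c_\alpha$ replaced by the residues of the moves at $\nu(\varnothing)$. Within a block, the moves from $a$ to $a+1$ and from $a+1$ to $a$ have opposite residues, so their factors cancel. The remaining residues are $u_1,\dots,u_\ell$, together with $-\frac12$ if $\ell$ is odd. This gives exactly (2.5), so $\Phi$ exists.

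The two characters agree on the objects $\Theta_{\mathbf i}\mathbb 1$ of length at most $L$, by Lemma 3.2(a) and (6.1). Now apply Lemma 3.2(b). $\square$

### 6.2. The main theorem

**Theorem 6.3.**

(a) *The functor $\Phi$ induces an isomorphism $\mathsf{Br}_r\cong\operatorname{End}_{\mathcal N}(\Theta^rV)$.*

(b) *There is a unique expansion $\theta^r\varnothing=\sum_\mu d_\mu\operatorname{ch}B_{\nu(\mu)}$. The simple $\mathsf{Br}_r$-modules $D^\mu$ are indexed by the $\mu$ with $d_\mu\ne0$, and*
$$\dim D^\mu=d_\mu,\qquad[C^\lambda(r):D^\mu]=(B_{\nu(\mu)}:\nu(\lambda)).$$

*Proof.* The kernel of $\Phi$ is a right tensor ideal. Suppose that it meets $\mathsf{Br}_r$ nontrivially. By Theorem 3.5, $\Phi$ then kills a summand $Y$ of an object $m\le L$ with $\operatorname{ch}Y\ne0$. This contradicts Lemma 6.2, so $\Phi$ is injective on $\mathsf{Br}_r$.

The operator $\theta$ is self-adjoint. By Proposition 4.4(a) and Lemma 3.2(a),
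$$\dim\operatorname{End}_{\mathcal N}(\Theta^rV)=\langle\theta^r\varnothing,\theta^r\varnothing\rangle=\langle\varnothing,\theta^{2r}\varnothing\rangle=\dim\mathcal C(0,2r)=\dim\mathsf{Br}_r.$$
This proves (a).

The elements $\operatorname{ch}B_\nu$ are unitriangular in the basis $[\nu]$, and their coefficients are nonnegative [RW1, §11]. So the summands of $\Theta^rV$ have the form $B_{\nu(\mu)}$, and the $d_\mu$ are their multiplicities. By (a), these summands index the simple modules, and $\dim D^\mu=d_\mu$.

Let $\epsilon\in\mathsf{Br}_r$ be a primitive idempotent belonging to $D^\mu$, with image $Y\in\dot{\mathcal C}$. Then $\Phi Y\cong B_{\nu(\mu)}$, and Lemma 6.2 gives
$$[C^\lambda(r):D^\mu]=\dim\epsilon C^\lambda(r)=\dim C^\lambda(Y)=(B_{\nu(\mu)}:\nu(\lambda)).\qquad\square$$

Theorem A follows, with $w_\lambda=w_{\nu(\lambda)}$. For $\ell=1$, the group $W_J$ is the finite Weyl group of $Sp_{2N}$, and we recover the formula given by [DT] and [RW2].

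## 7. Cyclotomic BMW algebras in characteristic $p$

We keep the field $\Bbbk$. Let $q\in\Bbbk^\times$ be such that $q^2$ has finite order $e\ge2$, and put $z=q-q^{-1}$.

### 7.1. Reminders on the Kauffman category

The *affine Kauffman category* with parameter $\rho\in\Bbbk^\times$ has invertible generators $T$ and $X$ in place of $s$ and $x$. Its relations are the zigzag relations in (2.1), the braid relation, and
$$T-T^{-1}=z(1-E),\qquad T\cup=\rho^{-1}\cup,\qquad\cap T=\rho^{-1}\cap,\qquad\cap\cup=1+\tfrac{\rho-\rho^{-1}}z,$$
$$\cap_1T_2^{\pm1}=\cap_2T_1^{\mp1},\qquad TX_1T=X_2,\qquad\cap X_1X_2=\cap,\qquad X_1X_2\cup=\cup.$$

Call $u_1,\dots,u_\ell$ *integral* if they lie in one coset $\mathbf I$ of $q^{2\mathbb Z}$ with $\mathbf I=\mathbf I^{-1}$. Put $U=\prod_ju_j$. Admissibility [RX] requires $\rho\in\{-qU,q^{-1}U\}$ for even $\ell$, and $\rho=\pm U$ for odd $\ell$. The substitutions $q\mapsto-q^{-1}$ and $X\mapsto-X$ reduce all integral parameters to three cases:

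* **(C)** $\mathbf I=q^{2\mathbb Z+1}$, with $\rho=-qU$ for even $\ell$ and $\rho=-U$ for odd $\ell$;
* **(D)** $\mathbf I=q^{2\mathbb Z}$, with $e$ and $\ell$ even and $\rho=-qU$;
* **(B)** $\mathbf I=q^{2\mathbb Z}$, with $e$ even, $\ell$ odd and $\rho=U$.

The admissible bubbles are then given by
$$\sum_{k\ge0}\omega_ky^{-k}=\frac{y^2}{y^2-1}-\frac{\rho^{-1}}z+\frac\rho z\,\frac{g(y)}{y^2-1}\prod_j\frac{y-u_j^{-1}}{y-u_j},\tag{7.1}$$
where $g=y^2-q^{-2}$ for even $\ell$, and $g=y^2+(\rho/U)zy-1$ for odd $\ell$. The cyclotomic quotient is defined as before. By [GRS1], it satisfies Theorem 2.1, with $\mathsf{Br}_r$ the cyclotomic BMW algebra and $H_r$ the Ariki–Koike algebra.

### 7.2. The theorem

**Theorem 7.1.** *Theorems 3.5 and 6.3 hold for admissible cyclotomic BMW algebras over $\Bbbk$ with integral parameters, and the affine Kauffman category acts on $\mathcal N$. Here $u_j=q^{2a_j+1}$, and $W$ is the group described in the proof.*

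*Proof.* Facts (H1)–(H3) hold for Ariki–Koike algebras [DJM, AM, Gr]. A box now has residue $u_jq^{2(k'-k)}$, and $\theta_i=\mathsf f_i+\mathsf e_{i^{-1}}$. Section 3 applies with one change: in Lemma 3.3, use $T_{m-1}^{-1}$ for $s_{m-1}$, use $T_d$ for $s_d$, and use braids for permutations.

The eigenvalue attached to a move becomes
$$c_\alpha(\nu)=q^{2\langle\nu,\alpha\rangle+\langle\alpha,\alpha\rangle}\,\frac{1+t_\alpha}{1-t_\alpha}\in R_{\mathfrak m}.$$
Since $p\neq2$, this is a local change of the coordinate $t_\alpha$, so Lemma 4.2 is unaffected.

*Case (C).* Use Section 4 as it stands.

*Case (D).* Take $P=(\mathbb Z+\frac12)^N$ and omit the second family of walls in (4.1). Then $W$ has type $\widetilde D_N$. Opposite moves never have the same class, so Section 4 again applies.

*Case (B).* Take $P=(\mathbb Z+\frac12)^N$ and replace the second family of walls by $\xi_j\in e\mathbb Z$. Then $W$ has type $\widetilde B_N$. Add $0$ to $\Omega$, with $c_0=1$. Only the moves of residue $1$ cross a wall, so only $\Theta_1$ needs a new definition.

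Suppose that $n$ nonzero moves at $o$ have residue $1$. If $n=0$, let $\Theta_1$ be the identity. Otherwise choose such a move $\alpha$ with $o'=o+\alpha/2\in\mathcal A$, and let $K$ be its stabilizer in $W_o$. Then $W_{o'}=K\times\langle\tau\rangle$, where $\tau$ is the reflection exchanging $o$ and $o+\alpha$. The map $f\otimes f'\mapsto(ff',f\tau(f'))$ gives
$$R^K\otimes_{R^{o'}}R^K\cong\{(f,f')\in R^K\oplus R^K:f\equiv f'\bmod t_\alpha\}.$$
Let $\Gamma$ be the sub-bimodule over $R^o$ defined by $f\in R^o$. By (4.2), it has the complement $\bigoplus_{k=1}^{n-1}R^o(t_\alpha^k,0)$.

Put $\Theta_1M=M\otimes_{R^o}\Gamma$. This is a summand of $\operatorname{res}_o\operatorname{ind}\operatorname{res}_{o'}\operatorname{ind}M$, so it lies in $\mathcal S_o$, and the functor descends to $\mathcal N$. Its components are indexed by the $n+1$ moves of residue $1$. The ring $\Gamma$ is generated over $R^o$ by $t=(0,t_\alpha)$. We put $X=(1+t)/(1-t)$, and Lemma 4.2 holds.

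In all three cases, Appendix A constructs the action. In Section 6, take $a_j\in\mathbb Z+\frac12$ in cases (B) and (D), and end the last block with $\frac12$ in case (B). Lemma 6.1 is unchanged.

Formula (6.1) also persists in case (B). The zero move contributes $(M:\nu)$ to $(\Theta_1M:\nu)$. In the range considered, this is nonzero only if $\nu_N=\frac12$. It is then cancelled by $(M:\nu-\varepsilon_N)=-(M:\nu)$.

The value of $\rho$ in Appendix A agrees with the one prescribed above, since each paired block of size $n$ contributes $q^{2n}$ to $U$. At $\nu(\varnothing)$, the product $G_\nu$ in (A.2) telescopes to the product in (7.1). In case (C) with $\ell$ odd there is an extra factor $(y-q)/(y-q^{-1})$, which changes $y^2-q^{-2}$ into $y^2-zy-1$. So (7.1) holds on $V$. The proofs of Lemma 6.2 and Theorem 6.3 now apply. $\square$

## Appendix A. The Kauffman relations

In this appendix we prove the analogue of Theorem 5.1 used in Section 7. Put
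$$\begin{array}{llll}\kappa(y)=y^{N-1},&g_0(y)=y^2-q^{-2},&\rho=-q^{2N+1}&\text{in cases (C), (D)},\\ \kappa(y)=y^{N-1}(y+q),&g_0(y)=y^2+zy-1,&\rho=q^{2N}&\text{in case (B)}.\end{array}$$

### A.1. The operators

Set
$$b_\alpha(\nu)=\frac{\kappa(c_\alpha)}{\chi_\nu'(c_\alpha)},\qquad b_\alpha^*(\nu)=\frac1{b_{-\alpha}(\nu+\alpha)},\qquad\psi(y,y')=\frac{q^{-1}y'-qy}{y'-y}.$$
Define $\cap$ and $\cup$ by (5.1). For $\alpha+\beta\ne0$, put
$$(Tf)(\alpha,\beta)=\psi f(\beta,\alpha)+(q-\psi)f(\alpha,\beta).$$
On the paths $(\alpha,-\alpha)$, let $T$ have the matrix
$$T_{\alpha\gamma}=z\,\frac{b_\alpha^*b_\gamma-\delta_{\alpha\gamma}}{c_\alpha c_\gamma-1}\qquad\big((\alpha,\gamma)\ne(0,0)\big).$$
In case (B), choose $T_{00}$ so that its row sums to $q$. Put $T'=T-z+zE$.

The zigzag relations and the relations for dots on cups and caps are immediate. The operator $T$ commutes with $X_1X_2$. Using $b_0^*b_0=1$ for the entry $T_{00}$, we also have
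$$TX_1=X_2T',\qquad T'X_2=X_1T.$$

### A.2. Bubbles and twists

With $c=c_\alpha(\nu)$, we have
$$\frac{\chi_{\nu+\alpha}(y)}{\chi_\nu(y)}=\frac{(y-q^2c)(y-c^{-1})}{(y-c)(y-q^2c^{-1})}=\frac{\psi(c,y)}{\psi(y^{-1},c)}.\tag{A.1}$$
For $\alpha\ne0$, this formula and the partial fraction expansion of $\kappa/\chi_\nu$ give
$$b_\alpha^*=-\frac{c\,(qc^2-q^{-1})\,\chi_\nu(c^{-1})}{z\,(c^2-1)\,\kappa(c^{-1})},\qquad\sum_\gamma\frac{b_\gamma}{cc_\gamma-1}=-\frac{\kappa(c^{-1})}{c\,\chi_\nu(c^{-1})}.$$
So every row of $T$ sums to $q$, and $T$ multiplies constants by $q$. Since $\deg\kappa\le\deg\chi_\nu-2$, the cap kills constants. Hence $T'$ multiplies constants by $q^{-1}$.

Let $G_\nu(y)=\prod_{\alpha\ne0}(y-c_\alpha^{-1})/(y-c_\alpha)$. Then $G_\nu(\pm1)=q^{-2N}$ and $G_\nu(0)=q^{-4N}$. Comparing residues and values at infinity gives
$$\sum_{k\ge1}(\cap X_1^k\cup)y^{-k}=\sum_\gamma\frac{b_\gamma^*b_\gamma c_\gamma}{y-c_\gamma}=\frac\rho z\Big(\frac{g_0(y)G_\nu(y)}{y^2-1}-1\Big)+\frac1{y^2-1}.\tag{A.2}$$
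At $y=0$ we obtain $\cap\cup=1+(\rho-\rho^{-1})/z$. At $y=c_\alpha^{-1}$ with $\alpha\neq0$, we then obtain
$$\sum_\gamma\frac{b_\gamma^*b_\gamma}{c_\alpha c_\gamma-1}=\frac1{c_\alpha^2-1}+\frac{\rho^{-1}}z.$$

Thus the entries of $T\cup-\rho^{-1}\cup$ and $\cap T-\rho^{-1}\cap$ indexed by $\alpha\ne0$ vanish. The second operator kills constants, so its entry at $0$ vanishes too. The same follows for the first, because the matrix $(b_\alpha/b_\alpha^*)T_{\alpha\gamma}$ is symmetric.

It follows that $T$ commutes with $E$, hence with $T'$. Then $TT'$ commutes with $X_1$ and $X_2$ and fixes constants. So $T'=T^{-1}$.

### A.3. The remaining relations

The operator $F=\cap_1T_2-\cap_2T_1^{-1}$ satisfies $FX_2=XF$. As in Theorem 5.1, its only possible nonzero entries go from $(\alpha,\eta,-\alpha)$ to $\eta$, with $\alpha\perp\eta$. If $\alpha=\eta=0$, the entry is $b_0(T_{00}-T'_{00})=0$. Otherwise it is
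$$b_\alpha(\nu)\,\psi(c_\alpha^{-1},c_\eta)-b_\alpha(\nu+\eta)\,\psi(c_\eta,c_\alpha),$$
which vanishes by (A.1). The skein and zigzag relations give the version with opposite signs, and the versions for cups.

For signs $a,b,c\in\{\pm1\}$, put $D_{abc}=T_1^aT_2^bT_1^c-T_2^cT_1^bT_2^a$. The relations just proved give
$$T_1T_2E_1=E_2T_1T_2,\qquad E_1T_2T_1=T_2T_1E_2,\qquad T_1^{\pm1}E_2T_1^{\mp1}=T_2^{\mp1}E_1T_2^{\pm1}.$$
Applying the skein relation to one crossing at a time, we find
$$D_{+--}=D_{++-}=D_{+++}=D_{-++}=D_{--+}.$$
Call this operator $D$. Commuting the dots through gives $D_{+++}X_1=X_3D_{+--}$ and $D_{--+}X_3=X_1D_{+++}$. Also, $D$ commutes with $X_1X_2X_3$ and kills constants. So $D=0$, which is the braid relation.

Finally, the operators preserve the lattices, as in Step 4 of Theorem 5.1. The cap produces symmetric Laurent polynomials in the $c_\gamma$. The cup is given by
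$$\cup m=\kappa(X_2)^{-1}\,\frac{\chi(X_2)-\chi(X_1^{-1})}{X_2-X_1^{-1}}\,\underline m.$$
Here $\kappa(X_2)$ is invertible on the lattice, because $-q\notin q^{2\mathbb Z}$ when $e$ is even. The operator $T$ preserves the lattice by its commutation rules with the dots. $\square$
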